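# Optimal load tolerance of scale-free networks under intentional attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that, at a fixed degree distribution, disassortative networks tolerate load best while assortative networks best resist the loss of hubs. We solve the underlying optimization problem for large networks with minimum degree two and largest degree $o(\sqrt{N\ln N})$. Suppose that all nodes of degree above $K$ are removed and the survivors must stay connected. Then the least possible maximum betweenness is asymptotically $S_K^2N\ln N/(2h_K)$, where $S_K=\sum_{k\le K}P(k)$ and $h_K=\sum_{k\le K}P(k)\ln(k-1)$. In every optimal network, almost all connections from the load-bearing nodes lead to nodes of equal degree. A single wiring can combine near-optimal load, full connectivity after every such attack, and a giant component under random failures.

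## I. Introduction

Scale-free networks withstand random failures but break quickly when their hubs are removed [1, 2]. The extent of both effects depends on the wiring as well as on the degrees. Assortative mixing shifts the percolation threshold [3], and optimization against attacks produces onion-like networks in which nodes of similar degree are joined [4, 5].

A network must also carry traffic, and under shortest-path routing its capacity is set by the largest betweenness [6, 7]. Oshida and Ihara [8] simulated four wirings of one degree sequence under node removal. They found the disassortative wiring the most load-tolerant. The assortative one resisted intentional attacks best, but it developed heavy loads and was fragile against random removal. Later studies of transport efficiency [9] and of capacity-improving rewiring [10] also point away from assortativity. These works compare particular ensembles or use heuristic optimization, as does recent work on minimizing distances at given degrees [11]. On uncorrelated scale-free networks the largest betweenness is observed to grow as a power of $N$ well above one, for instance $N^{1.80}$ at $\gamma=2.5$ [7].

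The closest rigorous results concern bounded degrees. Chung *et al.* [12] showed that, with maximum degree $d\ge6$ and free choice of graph and routing, the least maximum load over ordered pairs lies between $(1+o(1))N\log_{d-1}N$ and $(3+O(1/\log d))N\log_dN$. Tucci [13] bounded the betweenness of random regular graphs by $N$ times a power of $\ln N$. We know of no previous determination of the optimum for a prescribed heterogeneous degree sequence.

In this article we determine that optimum, including its constant, over all wirings and at every level of degree-based attack. We also show that it requires assortative mixing. Load tolerance and resistance to attack are therefore compatible. All results are proved in the limit $N\to\infty$.

## II. Methods

### A. Network models

For each $N$ we are given degrees $k_1,\dots,k_N\ge2$ with even sum. A *wiring* is a simple graph with these degrees. We assume that:

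- the fraction of nodes of degree $k$ converges to $P(k)$, with $P(2),P(3)>0$;
- the mean degree converges to $\sum_kkP(k)<\infty$.

Hence the nodes whose degree exceeds any diverging threshold have total degree $o(N)$. The preferential attachment sequences of Ref. [8] meet these assumptions in probability, with $P(k)=12/[k(k+1)(k+2)]$ and $k_{\max}$ of order $\sqrt N$ [14].

Shortest paths prefer high degrees, so a good wiring must force them to use low degrees too. We give the nodes addresses and let each letter of an address be changed, in normal operation, by nodes of one degree only. The layout adapts the cube-connected cycles [15].

Fix $K\in\{3,4,\dots,\infty\}$ and a finite set $\mathcal K\ni3$ of degrees $3\le k\le K$ with $P(k)>0$. Fix weights $b_k>0$ for $k\in\mathcal K$, and put
$$P_0=\sum_{k\in\mathcal K}P(k),\qquad h_b=\sum_{k\in\mathcal K}P(k)\,b_k\ln(k-1).$$
We then choose, in this order, $\eta$ small, $\omega$ large, $g$ large, $T$ large and $\theta$ small, and let $N\to\infty$. Implied constants are independent of $N$, and of $\theta$ unless it appears as a subscript. Those in $O(\eta)$ depend only on $\mathcal K$ and the weights.

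**Mixers.** An $n$-lift of a graph $F$ replaces each node by $n$ nodes and each edge by a perfect matching. The nonbacktracking matrix $A$ of $F$ is indexed by directed edges, with $A(e,e')=1$ if $e'$ continues $e$ without reversing it. Let $\sigma_{st}$ count the shortest paths from $s$ to $t$, and let $\sigma^z_{st}$ count those containing $z$, ends included.

**Lemma 1.** *Let $k\ge3$ and $\eta>0$. For every large even $\omega$ there is a connected graph $F$ on $\omega$ nodes, with two nodes $o,o'$ of degree $k-1$ and all others of degree $k$, such that:*

*(i) every node is within distance $c_k\ln\omega$ of $\{o,o'\}$, and $A$ is primitive with leading eigenvalue $\lambda>k-1-\eta$;*

*(ii) for every $g$ and all large $n$, $F$ has a connected $n$-lift $H$ of girth above $g$ in which every node $z$ satisfies*
$$\beta(z):=\sum_{a\ne a'\in X}\frac{\sigma^z_{aa'}}{\sigma_{aa'}}\le(1+\eta)\frac{2|X|}{\omega}\log_{k-1}|X|. \tag{1}$$
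*Here $X$ is the set of $2n$ nodes above $o,o'$, and the sum is over ordered pairs.*

The proof is in Sec. III B. We call $H$ a *mixer* of degree $k$, and $X$ its *terminals*.

**Cells.** Join each terminal to a new node, its *fork*. The terminals form a connected graph when those at distance at most $2c_k\ln\omega+1$ are declared adjacent. Traversing a spanning tree therefore orders them as $a_1,a_2,\dots$ with $\sum_id_H(a_i,a_{i+1})\le C_k|X|\ln\omega$.

Add a *backup path* with one marked node for each terminal, consecutive marks being $d_H(a_i,a_{i+1})+1$ apart. Join each mark to its fork. The result is a *cell*. While the mixer is present, no shortest path between forks uses the backup path.

**Core.** Assign degrees from $\mathcal K$ periodically to positions $1,\dots,J$, so that the share of $k$ is within a factor $1\pm\eta$ of $P(k)/P_0$. A position $j$ of degree $k$ receives a cell with terminal set $X_j$ and with $n$ equal to $\lceil(k-1)^{b_kT}\rceil$ or one more. Let $\Omega=X_1\times\dots\times X_J$ be the set of *words*.

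The *junctions* are the pairs $(j,x)$ with $0\le j\le J$ and $x\in\Omega$, and $(j-1,x)$ is adjacent to $(j,x)$. For each $j\ge1$ and each choice of the letters outside place $j$, take one copy of cell $j$. Join the corresponding junctions $(j,x)$ to the forks of their letters $x_j$. Junctions and cells form the *core*.

Each position contains $\omega|\Omega|/2$ mixer nodes. We arrange that
$$(1-3\eta)P_0N\le \omega J|\Omega|/2\le(1-2\eta)P_0N. \tag{2}$$
This is possible because one more period changes the middle term by a bounded factor, while increasing $n$ by one at a single position changes it by $1+1/n$. Thus $J=\Theta(\ln N)$, and the mixers use at most $(1-\eta)P(k)N$ nodes of degree $k$. The rest of the core has at most $C(\ln\omega/\omega)N$ nodes, with $C$ depending only on $\mathcal K$.

Let $C_0$ bound the length of a crossing from junction to junction through a backup path.

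**Funnels.** Funnels hold the hubs without turning them into shortcuts. A *switch* is a graph with these properties:

- Nodes have heights $0,\dots,\ell$, and edges join consecutive heights.
- Its inputs (height $0$) and outputs (height $\ell$) have degree one. All other nodes have degree two or three.
- Each input starts with an unbranched *stem* of length $C_0+1$.
- Exactly one ascending path joins each input to each output.

Binary trees at the inputs and outputs, joined leaf to leaf, give such switches with a common constant height $\ell$.

Put $\Delta=\lceil\theta J\rceil$. A *level-$i$ node* is a word in which the letters at places $\Delta,2\Delta,\dots$, up to $i$, have been erased. Let $\Omega_i$ be the set of these nodes, and identify level $0$ with the junctions $(0,x)$. For $1\le i\le u$ and each choice of letters outside place $i$, one switch joins the corresponding level-$(i-1)$ nodes, as inputs, to the corresponding level-$i$ nodes, as outputs.

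Each level-$u$ node is the root of a *crown*. This is a binary tree with $O(\Delta)$ nodes and $\Delta$ leaves, all at the same depth. The part of this structure above level $0$ with given letters at the places beyond $u$ is a *funnel*. We take the least $u\ge1$ for which a funnel has at least $2k_{\max}$ leaves.

The number $|\Omega_i|$ at least halves every $\Delta$ levels, so
$$\sum_{i\le i'\le u}|\Omega_{i'}|+\Delta|\Omega_u|=O(\Delta|\Omega_i|). \tag{3}$$
In particular the funnels have $O(\theta N)$ nodes in total. On the other hand, at most $1/\theta$ letters are erased. Hence there are at least $c_\theta N$ leaves in total, $u\le J$ exists, and each funnel stands on $O_\theta(k_{\max}/J+1)$ junctions.

**Spines and completion.** For each $4\le k\le\sqrt J$, group the unused nodes of degree $k$ into connected $k$-regular *beads* of order $2\lceil\sqrt J\rceil$. Subdivide one edge of each bead by a new node. Attach to every junction $(0,x)$ a path ending in a triangle, and hang the beads by their new nodes from distinct interior nodes of these paths. Deal the beads to the paths in turn, in order of increasing degree. The resulting pendant pieces are the *spines*.

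The nodes of degree at least four that are still unused are the *hubs*. Their total degree is $o(N)$. Join each hub to distinct free leaves of a single funnel. A greedy packing succeeds because it fills each funnel at least halfway before opening the next. Complete every free leaf to a triangle with two new nodes. Hubs and triangles count as part of their funnel.

All auxiliary nodes now have degree two or three. For large $\omega$ and small $\theta$, the degree sequence has enough of both. The number of unused nodes of degree three is even, by the parity of the degree sum.

Insert the unused nodes evenly into the triangles of the spines. A node of degree two subdivides an edge. A pair of nodes of degree three subdivides two edges, and the two nodes are joined. This completes a wiring $G$ with exactly the prescribed degrees.

### B. Topological indices

As in Ref. [8], the load of a node $v$ in a connected component with $M$ nodes is
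$$B_v=\sum_{s<t,\ s,t\ne v}\sigma_{st}^v/\sigma_{st}.$$
We write $B_{\max}$, $\overline B$ and $\delta_B$ for its maximum, mean and standard deviation over the component. The mean distance is $\overline L=1+2\overline B/(M-1)$.

To describe mixing we use *chains*. A chain is a path whose ends have degree at least three and whose interior nodes, if any, have degree two. Its ends may coincide.

### C. Attack strategies

The static degree-based attack removes nodes in decreasing order of initial degree. We examine it each time a degree class has been exhausted, so tie-breaking plays no role. Let $G_K$ be the subgraph induced by the nodes of degree at most $K$, with $G_\infty=G$. Define
$$S_K=\sum_{k\le K}P(k),\qquad h_K=\sum_{k\le K}P(k)\ln(k-1),\qquad B^*_K=\frac{S_K^2}{2h_K}\,N\ln N .$$
The random attack removes each node independently with probability $f$.

## III. Results

**Theorem 1.** *Fix $K\in\{3,4,\dots,\infty\}$ and $\varepsilon>0$. There is a constant $C$ such that, for all large $N$, some wiring $G$ has the following properties.*

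*(a) $G_{K'}$ is connected for every $K'\ge3$.*

*(b) For every $K'\ge K$,*
$$B_{\max}(G_{K'})\le(1+\varepsilon)\frac{S_{K'}^2}{2h_K}N\ln N+Ck_{\max}^2 .$$

*(c) For every $K'\ge3$, $B_{\max}(G_{K'})\le C(N\ln N+k_{\max}^2)$.*

*(d) Suppose that $f$ is fixed with $(1-f)(k-1)>1$ for some $k\le K$ with $P(k)>0$. Then $G$ and $C$ can be chosen so that the random attack also leaves a component of at least $N/C$ nodes, with probability tending to one.*

For $K=\infty$ and a power-law distribution, part (d) allows any $f<1$.

**Theorem 2.** *Fix $K$ and $S>0$. For any wirings, a component of $G_K$ with $(S+o(1))N$ nodes has*
$$B_{\max}\ge(1-o(1))\frac{S^2}{2h_K}N\ln N .$$
*If $S=S_K$ and $B_{\max}\le(1+o(1))B_K^*$, then all but $o(N)$ of the chains with an end of degree at most $K$ join nodes of equal degree.*

**Corollary 3.** *If $k_{\max}=o(\sqrt{N\ln N})$, then among the wirings for which $G_K$ is connected,*
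$$\min B_{\max}\sim B_K^*,\qquad \min\sqrt{\overline B^2+\delta_B^2}\sim\frac{S_K^{3/2}}{2\sqrt{q_K}}\,N\ln N,$$
*where $q_K=\sum_{k\le K}P(k)\ln^2(k-1)$. If instead $k_i\asymp(N/i)^{1/(\gamma-1)}$ with $2<\gamma<3$, the least $B_{\max}$ of a connected wiring has order $N^{2/(\gamma-1)}$.*

### A. Connectivity robustness

**Proof of Theorem 1(a).** The backup paths allow every letter to be changed, so the nodes of degree at most three induce a connected graph. Each mixer, bead and hub is attached to this graph and is kept or removed as a whole. ∎

**Proof of Theorem 1(d).** We use the sprinkling method of Ref. [16] inside the core, which has bounded degrees. Include $k$ in $\mathcal K$. For small $\eta$ we can choose $p<1-f$ with $p\lambda>1$. Reveal the survivors in two independent rounds, with probabilities $p$ and $p'>0$, where $(1-p)(1-p')=f$.

From a junction, grow a tree along the positions, in a direction where at least $J/3$ positions remain. In one generation, each branch:

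1. advances to the next position of degree $k$ and enters the mixer;
2. follows all nonbacktracking walks of length $\nu$ that end at terminals;
3. returns to the junctions.

By the Perron–Frobenius theorem there are at least $c\lambda^\nu$ such walks for large $\nu$, with $c$ depending only on $F$. Fix $\nu$ so that on average at least two offspring are reached through first-round survivors, and take $g>2\nu$. Different offspring carry different letters, so their descendants are disjoint.

We obtain a branching process with bounded offspring numbers of mean at least two, whose law depends only on the generation. Its second moment is at most a constant times the square of its mean. After $\lfloor\zeta J\rfloor$ generations it therefore has at least $2^{\zeta J-2}\ge N^c$ members, with probability bounded away from zero.

Call a first-round cluster *large* if it has at least $N^c$ nodes. For small fixed $\zeta$, each tree meets at most $\sqrt N$ others. By Chebyshev's inequality, with high probability at least $c'N$ junctions lie in large clusters.

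Within distance $r=O(\ln J)$ of any core node there are $J^2$ junctions with disjoint trees: vary the letters at $\lceil2\log_2J\rceil$ nearby places and grow the trees away from those places. So with high probability every core node is within distance $r$ of a large cluster.

Join every two junctions by a walk that goes to position $0$, sweeps to position $J$ while correcting the letters, and returns to the target. Each node lies on $O(J^2|\Omega|)=O(N\ln N)$ of these walks.

Split the large clusters into two families, each containing at least $c'N/3$ junctions. Assign every core node to the family of a nearest large cluster. Each walk between the families contains an edge whose ends are assigned differently, so there are at least $c''N/\ln N$ such edges. Each of them lies on a path of length at most $2r+1$ between the families. Among these paths, $N/(\ln N)^{O(1)}$ are disjoint.

The second round opens none of them with probability at most $\exp[-N/(\ln N)^{O(1)}]$. There are at most $2^{N^{1-c}}$ splits, so with high probability all of them are bridged. Some component then contains at least $c'N/3$ junctions. ∎

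### B. Load tolerance

#### 1. The lower bound

The argument is an entropy count of nonbacktracking paths, in the spirit of Ref. [17].

**Proof of Theorem 2.** Let the component have $M$ nodes. We may assume $\overline B\le N\ln^2N$, so that $\ln\overline L=O(\ln\ln N)$.

Send unit traffic between every ordered pair, split equally among shortest paths. Let $\Phi_v(e,e')$ be the traffic entering $v$ by edge $e$ and leaving by $e'$. This is a symmetric $k_v\times k_v$ matrix with zero diagonal and total $2B_v$. Write $\Phi_v(e)$ for its row sums, and define the entropy of a turn at $v$ by
$$E_v=\sum_{e,e'}\frac{\Phi_v(e,e')}{2B_v}\ln\frac{\Phi_v(e)}{\Phi_v(e,e')}\le\ln(k_v-1),$$
with $E_v=0$ if $B_v=0$.

For a given source $s$, a random shortest path to a uniform target has entropy at least $\ln(M-1)$. Compare it with a reference walk from $s$. This walk has a geometric length of mean $\overline L$, a uniform first edge, and turning probabilities $\Phi_v(e,e')/\Phi_v(e)$. Entropy is at most cross-entropy, so averaging over $s$ gives
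$$\ln(M-1)\le\frac1M\sum_s\ln k_s+1+\ln\overline L+\frac{2}{M(M-1)}\sum_vB_vE_v .$$
The first term on the right is bounded. Therefore
$$\sum_vB_v\ln(k_v-1)\ \ge\ \sum_vB_vE_v\ \ge\ (1-o(1))\,\tfrac12S^2N^2\ln N. \tag{4}$$
Since $\sum_v\ln(k_v-1)\le(h_K+o(1))N$, the first claim follows.

In the extremal case, the nonnegative terms $B_{\max}\ln(k_v-1)-B_vE_v$ sum to $o(NB_K^*)$. For each fixed $3\le k\le K$, all but $o(N)$ nodes of degree $k$ thus have $B_v\sim B_K^*$ and $E_v\to\ln(k-1)$.

By symmetry of $\Phi_v$, the value $\ln(k-1)$ is attained only when all off-diagonal entries are equal. By compactness, these nodes satisfy $\Phi_v(e)\sim2B_K^*/k$ on each of their $k$ edges.

All but $o(N)$ chains have length at most $\sqrt{\ln N}$. The values of $\Phi$ at the two ends of such a chain differ only by traffic that starts or ends on the chain, which is $o(B_K^*)$. So the chain cannot lead from one of these nodes to a removed node, or to another of these nodes with a different degree. Finally, the nodes of degree above a large constant meet an arbitrarily small fraction of all edges. ∎

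#### 2. Load in a mixer

**Proof of Lemma 1.** *Base graph.* With probability bounded away from zero, a random $k$-regular graph $F_0$ on $\omega$ nodes is $k$-connected, contains a triangle and a quadrilateral [18], and has all nontrivial eigenvalues at most $2\sqrt{k-1}+0.1$ in modulus [19]. Fix such a graph. Obtain $F$ by deleting an edge $oo'$ on neither of the two cycles.

The spectral gap gives $F_0$ diameter $O(\ln\omega)$, which yields the distance bound in (i). It also implies that the nonbacktracking matrix $A_0$ of $F_0$ satisfies
$$A_0^m(e,e')=(1+o(1))\frac{(k-1)^m}{k\omega}$$
uniformly, for some $m=O(\ln\omega)$ as $\omega\to\infty$. This follows from the decomposition of $A_0$ into blocks of size at most two [20].

The matrix $A$ is irreducible because $F$ is connected, has minimum degree at least two, and is not a cycle. The two short cycles make it primitive. In terms of the degrees $d_v$ of $F$, Ref. [17] gives
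$$\lambda\ge\prod_v(d_v-1)^{d_v/\sum_w d_w}=(k-1)(1-O(1/\omega)).$$

Let $\rho,\tilde\rho$ be the positive right and left eigenvectors of $A$, each with mean one. Then $\rho=\lambda^{-m}A^m\rho\le\lambda^{-m}A_0^m\rho\le1+o(1)$, and likewise for $\tilde\rho$. Hence the mean of $\rho_e\tilde\rho_e$ is $1-o(1)$. After rescaling so that $\sum_e\rho_e\tilde\rho_e=1$, every node $v$ of $F$ satisfies
$$\pi(v):=\sum_{e\text{ entering }v}\rho_e\tilde\rho_e\le\frac{1+o(1)}\omega . \tag{5}$$
Now fix $F$. As $m\to\infty$, we have $A^m(e,e')\sim\lambda^m\rho_e\tilde\rho_{e'}$.

*Growth of balls.* Let $H$ be a uniformly random $n$-lift. Put $D=\log_\lambda n$ and fix a small $\xi>0$. The numbers of short cycles are asymptotically independent Poisson variables [21], so the girth exceeds $g$ with probability bounded away from zero. We may enlarge $g$, and we may discard events of probability $o(1)$.

Explore $H$ breadth first from a node $a$. After $R$ steps, call the unexposed half-edges at distance $R$ *stubs*. The *type* of a stub is the directed edge of $F$ beneath it. Without cycles there would be $t_\tau=\sum_eA^R(e,\tau)$ stubs of type $\tau$, where $e$ runs over the edges leaving the node beneath $a$.

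Step $i\le0.6D$ exposes $O(\lambda^i)$ edges. Each collides with an already discovered node with conditional probability $O(\lambda^i/n)$. A union bound and Chernoff's inequality show that, with probability $1-O(n^{-6/5})$:

- there is at most one collision in the first $D/5$ steps;
- there are at most $\lambda^in^{-1/10}$ collisions in each later step $i\le0.6D$.

We may assume this for all $a$. A collision in step $i$ destroys $O(\lambda^{R-i})$ stubs, and none occurs before step $g/2$. For large $g$ and $\xi D\le R\le0.6D$, there are consequently at least $(1-\xi)t_\tau$ stubs of each type.

As in Ref. [22], consider two disjoint balls of radius $R_1=\lceil(1/2+\xi)D\rceil$. Each has at least $cn^{1/2+\xi}$ stubs of every type, so no edge joins them with probability at most $\exp(-c^2n^{2\xi})$. We may thus assume that $H$ has diameter at most $D_1=2R_1+1$.

*The share of one node.* Fix a terminal $a$, a node $z$ and $1\le j\le D_1/2$. Put $r=\lceil3\xi D\rceil$ and $R=j+r$. Condition on the first $R$ exploration steps from $a$, and suppose that $d(a,z)=j$.

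The rest of the lift is invariant in law under permutations of stubs of equal type. We may therefore fix a completion, regard its attachment points as *slots*, and assign the stubs of each type to their slots uniformly at random. Distances from $a$ do not depend on the assignment.

For a terminal $a'$ beyond distance $R$, let $\psi_{\alpha a'}$ count the paths of length $d(a,a')-R$ from slot $\alpha$ to $a'$. Put
$$\varphi_\alpha=\sum_{a'}\frac{\psi_{\alpha a'}}{\sum_{\alpha'}\psi_{\alpha'a'}} .$$
These numbers are also independent of the assignment. They satisfy $\sum_\alpha\varphi_\alpha\le|X|$ and, by the diameter bound,
$$\varphi_\alpha=O(\lambda^{D_1-R})=O(n^{1+2\xi}\lambda^{-R}).$$

Let $\kappa_\alpha$ count the paths of length $r$ from $z$ to the node whose stub is assigned to $\alpha$. The ball of radius $r$ about $z$ has at most one cycle, so $\kappa_\alpha\le2$. Since $\sigma_{aa'}\ge\sum_\alpha\psi_{\alpha a'}$,
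$$\sum_{a'}\frac{\sigma^z_{aa'}}{\sigma_{aa'}}\le O(\lambda^r)+\sigma_{az}\sum_\alpha\kappa_\alpha\varphi_\alpha . \tag{6}$$

Let $e$ lie beneath the last edge of any shortest path from $a$ to $z$. The values of $\kappa$ on stubs of type $\tau$ sum to at most $A^{r+1}(e,\tau)$. Moreover,
$$\frac{A^{r+1}(e,\tau)}{t_\tau}\sim\frac{\lambda^{1-j}\rho_e}{\rho(a)},$$
where $\rho(a)$ is the sum of $\rho$ over the edges leaving the node beneath $a$. This ratio does not depend on $\tau$. Hence $\sum_\alpha\kappa_\alpha\varphi_\alpha$ has mean at most $(1+2\xi)|X|\lambda^{1-j}\rho_e/\rho(a)$, a quantity of order $n\lambda^{-j}$.

Separating the types and the two nonzero values of $\kappa$ writes this sum as a bounded number of sums of samples without replacement. Each term is $O(n^{-\xi}\cdot n\lambda^{-j})$. Bernstein's inequality remains valid for such samples [23]. It shows that an excess of any fixed multiple of $n\lambda^{-j}$ has probability at most $\exp(-cn^\xi)$.

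Also $\lambda^r=o(n\lambda^{-j})$. Thus (6) gives, simultaneously for all $a$, $z$ and $j$,
$$\sum_{a'}\frac{\sigma^z_{aa'}}{\sigma_{aa'}}\le(1+3\xi)|X|\sum_{\text{shortest paths }a\to z}\frac{\lambda^{1-j}\rho_e}{\rho(a)}. \tag{7}$$

*Summation.* Let $z$ lie above $v$. Nonbacktracking walks ending at $z$ correspond bijectively to those of $F$ ending at $v$. Sum the last sum in (7) over the terminals above $o$ at distance $j$ from $z$. The result is at most
$$\sum_{e\text{ entering }v}\ \sum_{e'\text{ leaving }o}A^{j-1}(e',e)\frac{\lambda^{1-j}\rho_e}{\rho(o)},$$
which tends to $\pi(v)$ as $j\to\infty$. The same holds for $o'$.

Every shortest path through $z$ has an end within distance $D_1/2$ of $z$. Counting both orientations and adding the paths that end at $z$, we get
$$\beta(z)\le2|X|+(1+3\xi)|X|\,D_1\,(2\pi(v)+o(1)).$$
With (5), this proves (1) for large $\omega$ and small $\xi$. ∎

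#### 3. Shortest paths in the model

The *skeleton* consists of the junctions and the level nodes. The *territory* of a funnel consists of the funnel itself, together with the junctions, cells and spines at positions $0,\dots,u$ that have the same letters beyond place $u$. It has $O_\theta(k_{\max}+J)$ nodes.

Let $\mathfrak S$ be the group that permutes the letters independently at each place. It acts transitively on each position and each level of the skeleton, and it permutes the territories.

**Lemma 4.** *The following hold in every $G_{K'}$.*

*(i) A shortest path between junctions stays in the core. It crosses one cell at each place where their words differ, crosses no other cell, and contains at most four junctions of any position.*

*(ii) A shortest path between two nodes of one territory stays in that territory.*

*(iii) A shortest path from a level node, crown or hub to a node outside its territory descends monotonically to level $0$, apart from a possible first step in a triangle.*

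*(iv) Take two junctions, or two skeleton nodes not in a common territory. The law of the sequence of skeleton nodes on a uniform shortest path between them is equivariant under $\mathfrak S$.*

**Proof.** Within the core, two crossings at one position can be merged into one, which saves at least two edges. A shortest core path therefore changes each differing letter once. Its positions follow a shortest walk on $\{0,\dots,J\}$ that covers the differing places. Such a walk visits no position more than three times, and a crossing adds one further junction.

Now consider a path in a funnel from level $i$ to level $0$. Let $i'$ be the highest level above $i$ whose switches the path enters beyond the stems, with $i'=i$ if there is none. The path preserves all letters beyond place $i'$, and its length is at least
$$i\ell+2(C_0+1)(i'-i). \tag{8}$$
For $i=0$, its ends are within distance $(C_0+2)i'$ in the core. So a shortest path never enters and then leaves a funnel. Spines are pendant, and (i) follows.

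A path that leaves a territory and returns contains a subpath between two junctions at position $u$ with the same letters beyond $u$. If it is shortest, this subpath does not visit position $u+1$. This proves (ii).

In (iii), the core part of the path starts at position $0$ and must pass position $u$. Its walk along the positions is then independent of the letters at places up to $u$, and changing one of these letters costs at most $C_0$. By (8), climbing from level $i$ never pays. From a crown or a hub, monotone descent already reaches every junction beneath the funnel. This proves (iii).

A descent from level $i$ reaches each junction with the same letters beyond place $i$ in exactly one way. A shortest path uses this freedom to make the first $i$ letters equal at the two ends of its core part. The possible skeleton sequences thus depend only on which letters of the two ends agree. Each sequence is realized by the same number of shortest paths, namely the product of the numbers of shortest crossings at the differing places. This proves (iv). ∎

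#### 4. The upper bound

**Proof of Theorem 1(b) and (c).** We count ordered pairs $(s,t)$, and so bound $2B_z$. Call the first and last skeleton nodes of a shortest path its *gates*. Given the gates, the part between them is a uniform shortest path. We treat three classes of pairs.

*One end in a funnel and the other in its territory.* By Lemma 4(ii), these pairs contribute $O_\theta((k_{\max}+J)^2)$ to any node.

*One end in a funnel and the other outside its territory.* Each node has a set of possible gates:

- for a skeleton node, the node itself;
- for a node in a spine, cell, switch or crown, the $O(1)$ skeleton nodes bounding that piece;
- for a hub, the roots of the adjacent crowns.

Replacing a node by all its possible gates can only increase the load on the skeleton.

A skeleton node is a possible gate of $O(1)$ funnel nodes, or of $O(\Delta)$ at level $u$. It is a possible gate of $O(1)$ other nodes, or of $O(J)$ at position $0$. Use these bounds as $\mathfrak S$-invariant weights. Their total is $O(N)$. By (3), the weight due to funnel nodes at levels $i$ and above is $O(\Delta|\Omega_i|)$.

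By Lemma 4(iv), the weighted load is constant on each position and each level. A path contains at most four junctions of a position. It contains at most two nodes of level $i\ge1$, and none unless one of its ends is at level $i$ or above. Every skeleton node therefore receives $O(\Delta N)$.

A path through any other node also visits one of the $O(1)$ skeleton nodes bounding its piece, and hubs occur only as ends. This class thus contributes $O(\Delta N)=O(\theta N\ln N)$ to every node.

*Neither end in a funnel.* Pairs in one spine contribute $O(J^2)$. Pairs at the same position $j\ge1$ have total gate weight $O(J|\Omega|^2)$. The preceding argument shows that they contribute $O(J|\Omega|)=O(N)$.

For the remaining pairs, the gates are determined by $s$ and $t$. Indeed, if $s$ lies in a cell at position $j$, the two gates have the same $j$th letter. Otherwise the later crossing at position $j$ could be merged with the initial part of the path. The same applies to $t$.

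Let $m_j$ be the number of survivors in a cell at position $j$, and put $w_j=1$ for $j\ge1$. Let $w_0-1$ be the largest number of survivors in a spine. The number of pairs with gates $(i,x)$ and $(j,y)$ is at most
$$\bigl(w_i+m_i\mathbf 1[x_i=y_i]\bigr)\bigl(w_j+m_j\mathbf 1[x_j=y_j]\bigr), \tag{9}$$
where the terms with $m_0$ are omitted, and $i\ne j$ or $i=j=0$. These weights are $\mathfrak S$-invariant. Their total is at most $W^2$, where
$$W=|\Omega|\Bigl(w_0+\sum_{j\ge1}\bigl(1+m_j/|X_j|\bigr)\Bigr)\le(S_{K'}+o(1))N .$$
The inequality holds because the surviving spines differ in size by $O(\sqrt J)$, and $|\Omega|\sqrt J=o(N)$.

A junction or spine node consequently receives at most $4W^2/|\Omega|$, and a funnel node receives nothing.

At a place $j$, any given pair of distinct letters has weight at most $W^2/|X_j|^2$ under (9). By Lemma 4(iv), its crossings are spread equally over the $|\Omega|/|X_j|$ cells of that position. A node $z$ in such a cell receives at most
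$$\frac{W^2}{|\Omega|}\,\frac{\beta'(z)}{|X_j|}+O(N). \tag{10}$$
Here $\beta'$ is the sum in (1), taken over pairs of forks of the surviving cell. The term $O(N)$ covers pairs with an end in that cell. The trivial bound $\beta'\le|X_j|^2$ now proves (c).

For $K'\ge K$ every mixer is present. Then $\beta'=\beta$ on the mixer, $\beta'\le2|X_j|$ on the forks, and $\beta'=0$ on the backup path. For large $T$,
$$\ln N\sim\ln|\Omega|=(1+O(\eta))\,JT\,h_b/P_0 .$$
Together with (2), this gives
$$\frac{2T}{\omega|\Omega|}=(1+O(\eta))\frac{\ln N}{h_bN}.$$
Insert (1) into (10), take $T\ge\omega/\eta$, and then take $\theta$ small. Adding the three classes yields
$$B_z\le\bigl(b(z)+O(\eta)\bigr)\frac{S_{K'}^2}{2h_b}\,N\ln N+O_\theta(k_{\max}^2), \tag{11}$$
where $b(z)=b_k$ in a mixer of degree $k$ and $b(z)=0$ elsewhere.

Choose all $b_k=1$ and take $\mathcal K$ so large that $h_b$ is close to $h_K$. This proves (b). ∎

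**Proof of Corollary 3.** The first formula follows from Theorems 1 and 2.

For the second, note that $\overline B^2+\delta_B^2=M^{-1}\sum_vB_v^2$ with $M\sim S_KN$. The Cauchy–Schwarz inequality applied to (4) gives the lower bound. Equation (11) with $b_k=\ln(k-1)$ gives the matching upper bound.

For $2<\gamma<3$, the upper bound is Theorem 1(c). In any wiring, the neighbors of the largest hub form at least $Q=\binom{k_{\max}}2-O(N)$ nonadjacent pairs. All pairs together have at most $\sum_v\binom{k_v}2=O(k_{\max}^2)$ common neighbors. A nonadjacent pair of neighbors with $\sigma$ common neighbors contributes $1/\sigma$ to the load of the hub. By Cauchy–Schwarz, this load is at least $Q^2/O(k_{\max}^2)$, which has order $k_{\max}^2$. ∎

## IV. Discussions

For the degree distribution of Ref. [8], $h_\infty\approx0.634$, so the least bottleneck load of the intact network is about $0.79\,N\ln N$. After removal of the top 20% and 30% of nodes ($K=4$ and $K=3$), the optima are about $1.29\,N\ln N$ and $1.77\,N\ln N$. All survivors remain connected. For comparison, the four scale-free models of Ref. [8], at $N=1000$, broke apart under the same attack at removed fractions between 0.13 and 0.20.

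One wiring can also be nearly optimal without knowing how far the attack will go. By Theorem 1(b), the wiring designed for $K=3$ is asymptotically optimal at that stage. At every earlier stage it is within a factor $h_\infty/h_3<4.6$ of the optimum.

The reason that optimal networks are assortative is visible in the proof of Theorem 2. A node of degree $k$ can supply at most $\ln(k-1)$ of the $\ln N$ units of information that specify a destination. It supplies this much only if its edges are used equally. Equal loads on nodes of different degrees then mean different loads on their edges, so such nodes can rarely be joined.

This conclusion concerns almost all chains. It does not concern the Pearson coefficient, which a few hubs can dominate. In our model the largest hubs are attached only to nodes of low degree.

The results have limits. They are asymptotic, and the construction needs very large $N$, so they do not contradict the simulations of Ref. [8]. The giant component in Theorem 1(d) may be a small fraction of the network. Betweenness-based attacks and degree distributions without nodes of degrees two and three are not covered. We also leave open whether a single wiring can attain $B_K^*$ for all $K$ at once.

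## V. Conclusion

For degree sequences with minimum degree two and $k_{\max}=o(\sqrt{N\ln N})$, we have determined the asymptotically least bottleneck load, before and after the removal of hubs. It depends on the distribution only through the surviving fraction and the sum of $P(k)\ln(k-1)$. Attaining it requires connections between nodes of equal degree. It can be approached arbitrarily closely by networks that stay connected under degree-based attack and keep a giant component under random failures. The conflict between load tolerance and resistance to attack seen in standard models is thus a property of those models, and is not forced by the degree distribution.
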